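\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introcor}{Corollary \ref{cor:franklin}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bl}{\mathcal{B}\ell}
\newcommand{\rib}{\mathfrak{R}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Infecting Curves and Commutative Linking Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franklin showed that infections of a fixed ribbon knot can be distinguished in
concordance by the Blanchfield self-linking of their infecting curves. That proof
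uses higher-order Blanchfield forms over an Ore localization of a noncommutative
group ring. We give a short proof in which every linking form is defined over a
commutative ring. It applies one elementary isotropy lemma in two covers of a
homology cobordism, and then evaluates at a root of an Alexander polynomial. The
ribbon and Arf invariant hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots in $S^3$ are \emph{concordant} if they cobound a smooth annulus
in $S^3\times[0,1]$. Under connected sum the concordance classes form an abelian
group $\mathcal C$, whose zero element is the class of \emph{slice} knots. Levine
\cite{Le} mapped $\mathcal C$ onto the algebraic concordance group, and Casson and
Gordon \cite{CG} showed that this map has a kernel. Cochran, Orr and Teichner
\cite{COT} placed both results at the start of the \emph{solvable filtration}
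\[
 \cdots\subset\F_{2.5}\subset\F_2\subset\F_{1.5}\subset\F_1\subset\F_{0.5}
 \subset\F_0\subset\mathcal C .
\]
Cochran, Harvey and Leidy \cite{CHL1,CHL2} proved that each $\F_n/\F_{n.5}$ has
infinite rank. Their examples come from iterating \emph{infection}, which ties the
strands of a knot $\rib$ passing through a curve $\eta$ into a knot $J$ and produces
a knot $\rib(\eta,J)$. They distinguish these examples by signatures and Alexander
polynomials.

Franklin \cite{F} discovered that the curve $\eta$ is a further parameter, detected
by its self-linking under the Blanchfield form of $\rib$. Our purpose is to give a
simpler proof of the main theorem of that paper, \cite[Theorem 3.1]{F}. In the
notation of Section~\ref{sec:background} it reads as follows.

\begin{introcor}[Franklin]
Let $R$ and $\rib$ be ribbon knots with $\Delta_R\neq1$, and let $\beta$ be an
infecting curve generating the rational Alexander module of $R$. Put
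$J=R(\beta,J_0)$, where $J_0$ has Arf invariant zero and
$|\rho_0(J_0)|>C_R+2C_\rib$. Let $\eta_1,\eta_2$ be infecting curves for $\rib$
with $\bl_\rib(\eta_1,\eta_1)\ne0$, and let $L$ be a $1$-solvable knot. Assume that
either
\begin{enumerate}
\item $\Delta_R(t^m)$ and $\Delta_L(t^n)$ are coprime for all nonzero $m,n$; or
\item they have a common root only if $n=\pm m$, and
$\bl_\rib(\eta_1,\eta_1)\neq\bl_\rib(\eta_2,\eta_2)$.
\end{enumerate}
Then $\rib(\eta_1,J)$ and $\rib(\eta_2,L)$ are not concordant.
\end{introcor}

\noindent (The condition $\Delta_R\ne1$ is a standing assumption in
\cite[Section 2.2]{F}.)

As in \cite{CT,CHL1,F}, the plan is to find a solvable quotient of the fundamental
group of a $4$-manifold in which $\beta$ survives, and then to contradict the
Cheeger--Gromov bound. The difficulty lies in showing that $\beta$ survives. For
this, \cite{F} builds a tower of cobordisms and localizes the group ring of a
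metabelian group $\Gamma$. It then invokes the higher-order Blanchfield form over
the localized ring \cite{COT,Lei}, together with its nonsingularity and an isotropy
theorem for $n$-bordisms \cite[Lemma 7.16 and Theorem 7.15]{CHL2}. A factorization
argument and a criterion for strong coprimality \cite[Proposition 4.5]{CHL2} finish
the job.

We use none of these results. Our observation is that the meridians $a$ of $J$ and
$b$ of $L$, and all their conjugates, lie in an \emph{abelian} subgroup
$A\subset\Gamma$. So we keep the $\Gamma$-cover but count intersections only with
translates by $A$. The resulting linking form is Blanchfield's original one, and
the self-linking of $\beta$ can be read off from its definition: it is a fraction
with a pole at a root of $\Delta_R(a)$. If $\beta$ died when the Alexander module of
$L$ is killed, this pole would be cancelled by conjugates of $\Delta_L(b)$. One
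substitution shows that it is not.

Several ingredients are borrowed. Our solvable quotient is the one Franklin defined
following \cite{CHL2}, described here without localization. Lemma~\ref{lem:iso} is
the classical isotropy argument, and the idea of testing divisibility at a root of
$\Delta_R$ also appears in \cite{F}. The cobordisms associated with infection enter
only through the standard additivity formula for $\rho$-invariants. The closest
later work we know is that of Cha and Kim \cite{CK}, who also dispense with
sliceness of the pattern. They distinguish patterns with coprime Alexander
polynomials, whereas here the two patterns have the same underlying knot.

Section~\ref{sec:background} collects standard facts. In Section~\ref{sec:main} we
state a slightly more general theorem and reduce it to two lemmas, which are proved
in Section~\ref{sec:restrictions}. This completes the proof.
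Section~\ref{sec:example} gives an example. The argument in \cite{F} also obstructs
$2.5$-solvability, and Section~\ref{sec:solvable} shows that ours does too.

\section{Background}\label{sec:background}

Homology and chains have rational coefficients unless stated otherwise. We write
$E_K$ for the exterior of a knot $K$, $\wt E_K$ for its infinite cyclic cover, and
$M_K$ for the zero surgery. Alexander polynomials are normalized so that
$\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$. The derived series of a group
$G$ is denoted $G^{(k)}$.

\subsection{Infection and homology cobordism}
An \emph{infecting curve} for a knot $P$ is an oriented circle $\eta\subset E_P$
that is unknotted in $S^3$ and has linking number zero with $P$. To form
$P(\eta,J)$, replace a tubular neighborhood of $\eta$ by $E_J$, so that the meridian
of $J$ becomes a zero-framed parallel of $\eta$ and the longitude of $J$ becomes a
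meridian of $\eta$.

Zero surgery along a concordance from $K_1$ to $K_2$ gives a \emph{homology
cobordism} $W$. This is a compact oriented $4$-manifold with
$\partial W=M_{K_1}\sqcup-M_{K_2}$ and $H_*(W,M_{K_i};\Z)=0$. The meridians of $K_1$
and $K_2$ give the same generator of $H_1(W;\Z)$.

A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian
quotients. We need the following consequence of Strebel's work \cite{S}.

\begin{proposition}[{\cite[Propositions 2.5 and 2.10]{COT}}]\label{prop:strebel}
If $G$ is PTFA, then $\Q G$ is an Ore domain, with a skew field of fractions $\K$.
Let $(X,Y)$ be a finite CW pair with a homomorphism $\pi_1(X)\to G$. If
$H_i(X,Y)=0$ for $i\le n$, then $H_i(X,Y;\K)=0$ for $i\le n$. Equivalently,
$H_i(X,Y;\Q G)$ is a torsion module for $i\le n$.
\end{proposition}

\begin{lemma}\label{lem:null}
Let $\wt W$ be a connected regular cover of a homology cobordism $W$, with PTFA deck
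group $G$. Then any two $2$-cycles in $\wt W$ have intersection number zero.
\end{lemma}

\begin{proof}
Let $z,z'$ be $2$-cycles. By Proposition~\ref{prop:strebel}, $qz$ is homologous into
$\partial\wt W$ for some nonzero $q\in\Q G$. Hence
$q\sum_{g\in G}(z\cdot gz')\,g=\sum_{g\in G}(qz\cdot gz')\,g=0$, and $\Q G$ has no
zero divisors.
\end{proof}

\subsection{The von Neumann $\rho$-invariant}
Cheeger and Gromov assign a real number $\rho(M,\phi)$ to a closed oriented
$3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to G$. It is additive under
disjoint union and changes sign with the orientation. Let $\rho_0(K)$ be the average
of the Levine--Tristram signature function of $K$ over the circle.

\begin{proposition}\label{prop:rho}
Let $G$ be PTFA.
\begin{enumerate}
\item \cite[Section 5]{COT} If $M=\partial X$ and $\phi$ extends over $X$, then
$\rho(M,\phi)=\sigma^{(2)}_G(X)-\sigma(X)$. Here $\sigma^{(2)}_G(X)$ is the
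$L^2$-signature of the intersection form on $H_2(X;\Q G)$, which is zero if that
form is zero.
\item \cite{ChG} Each knot $K$ has a constant $C_K$ such that
$|\rho(M_K,\phi)|\le C_K$ for all $\phi$.
\item \cite[Proposition 2.2]{CHL1} If $\phi\colon\pi_1(M_K)\to G$ has abelian image,
then $\rho(M_K,\phi)=\rho_0(K)$ when $\phi$ is nontrivial on the meridian, and
$\rho(M_K,\phi)=0$ otherwise.
\item \cite[Lemma 2.3]{CHL1} If $K=P(\eta,J)$ and $\phi\colon\pi_1(M_K)\to G$ kills
the longitude of $J$, then
\[
 \rho(M_K,\phi)=\rho(M_P,\phi_P)+\rho(M_J,\phi_J),
\]
where $\phi_P$ and $\phi_J$ are the homomorphisms agreeing with $\phi$ on
$M_P\setminus\eta$ and on $E_J$.
\end{enumerate}
\end{proposition}

By (1) and Lemma~\ref{lem:null}, every surjection $\Phi$ from the fundamental group
of a homology cobordism $W$ onto a PTFA group satisfies the well-known equality
\begin{equation}\label{eq:invariance}
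 \rho(M_{K_1},\Phi)=\rho(M_{K_2},\Phi).
\end{equation}

\subsection{The Alexander module and Blanchfield form}
We recall Blanchfield's construction \cite{B}. Let a torsion-free abelian group $A$
act on an oriented manifold by orientation-preserving covering transformations. The
ring $\Q A$ is a commutative domain, with fraction field $\Q(A)$ and involution
$\bar g=g^{-1}$ for $g\in A$. For compact chains $u,v$ of complementary dimensions
in general position, put
\[
 \langle u,v\rangle=\sum_{g\in A}(u\cdot gv)\,g\in\Q A .
\]
Suppose the manifold is a $3$-manifold $Y$, and $x,y$ are $1$-cycles representing
$\Q A$-torsion classes in $H_1(Y)$. Choose a nonzero $p\in\Q A$ and a $2$-chain $d$
with $px=\partial d$, and set
\[
 \bl_Y(x,y)=\langle d,y\rangle/p\ \in\ \Q(A)/\Q A .
\]
The choice of $d$ does not matter, because a $2$-cycle pairs to zero with the
torsion class $y$. Changing $x$ or $y$ by a boundary changes the fraction by an
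element of $\Q A$. Clearly $\bl_Y(sx,sy)=s\bar s\,\bl_Y(x,y)$ for $s\in\Q A$. No
compactness or finite generation is needed here.

For $Y=\wt E_K$ and $A=\langle t\rangle$ this is the classical Blanchfield form
$\bl_K$. It is a nonsingular form on the rational Alexander module
$\A(K)=H_1(\wt E_K)$, a module annihilated by $\Delta_K$. The infinite cyclic cover
of $M_K$ gives the same module and form. We use two facts.

\begin{enumerate}
\item[(B1)] \emph{Suppose $Y$ contains a copy of $\wt E_K$ on which $a\in A$ acts as
$t$, and which is disjoint from its translates by elements outside
$\langle a\rangle$. Then $\bl_Y(x,x)=\pm\bl_K(x,x)|_{t=a}$ for $x\in\A(K)$.} Indeed,
we may take $d$ inside $\wt E_K$, and then only powers of $a$ contribute to the sum.

\item[(B2)] \emph{If $K=P(\eta,J)$, then $(\A(K),\bl_K)\cong(\A(P),\bl_P)$, with the
meridian of $J$ corresponding to $\pm\eta$} (see \cite{LM}). Indeed, $\wt E_K$ is
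obtained from $\wt E_P$ by replacing solid tori with copies of $E_J$. Replacing
meridian disks by Seifert surfaces changes neither homology nor intersection
numbers.
\end{enumerate}

In \cite{F} the form takes values modulo $\Z[t^{\pm1}]$ rather than $\Q[t^{\pm1}]$.
Those values and their differences have the form $h/\Delta_K$ with
$h\in\Z[t^{\pm1}]$. Since $\Delta_K$ is primitive, Gauss's lemma shows that such a
fraction vanishes in one sense exactly when it vanishes in the other.

\section{The Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $R,\rib,J_0,L$ be knots, let $\beta$ be an infecting curve for $R$, and let
$\eta_1,\eta_2$ be infecting curves for $\rib$. Put $J=R(\beta,J_0)$ and
$B_i=\bl_\rib(\eta_i,\eta_i)$. Assume that
\begin{enumerate}
\item[(a)] $B_1\neq0$ and $\bl_R(\beta,\beta)\neq0$;
\item[(b)] $\Delta_R(t^m)$ and $\Delta_L(t^n)$ have no common root whenever $m,n$
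are nonzero integers with $n^2B_1=m^2B_2$;
\item[(c)] $|\rho_0(J_0)|>C_R+2C_\rib+|\rho_0(L)|$.
\end{enumerate}
Then $K_1=\rib(\eta_1,J)$ and $K_2=\rib(\eta_2,L)$ are not concordant.
\end{theorem}

\begin{corollary}\label{cor:franklin}
Franklin's theorem, as stated in the introduction, holds.
\end{corollary}

\begin{proof}[Proof that Theorem~\ref{thm:main} implies Corollary~\ref{cor:franklin}]
The curve $\beta$ generates the nonzero module $\A(R)$, on which $\bl_R$ is
nonsingular. So $\bl_R(\beta,\beta)\ne0$, and (a) holds. In case (1), (b) is
immediate. In case (2), a common root forces $n^2=m^2$, and then
$n^2B_1-m^2B_2=n^2(B_1-B_2)$ is nonzero in the $\Q$-vector space
$\Q(t)/\Q[t^{\pm1}]$. So (b) holds again. Finally, a $1$-solvable knot is
algebraically slice \cite{COT}. Hence $\rho_0(L)=0$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the knots are concordant. Let $W$ be the resulting homology cobordism and
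put $\pi=\pi_1(W)$. We have $E_{J_0}\subset E_J\subset M_{K_1}$ and
$E_L\subset M_{K_2}$, and we join these pieces to the basepoint by paths. From now
on $\beta$ also denotes the meridian of $J_0$, which is a parallel of $\beta$ in
$E_J$. Since infecting curves have linking number zero, the inclusions induce
\begin{equation}\label{eq:depth}
 \pi_1(E_J)\to\pi^{(1)},\qquad \pi_1(E_L)\to\pi^{(1)},\qquad
 \pi_1(E_{J_0})\to\pi_1(E_J)^{(1)}\to\pi^{(2)} .
\end{equation}

Let $W_\infty$ be the infinite cyclic cover of $W$. Let $A$ be the image and $N$ the
kernel of
\[
 \pi^{(1)}=\pi_1(W_\infty)\longrightarrow H_1(W_\infty).
\]
Then $\Gamma=\pi/N$ is an extension of $\Z$ by the torsion-free abelian group $A$,
so it is PTFA. Let $W_\Gamma$ be the corresponding cover of $W$. Let $a,b\in A$ be
the images of the meridians of $J$ and $L$. The conjugates of $b$ in $\Gamma$ are
its translates $b_i=t^ib\in H_1(W_\infty)$, for $i\in\Z$.

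Let $S\subset\Q A$ be the set of finite products of the elements $\Delta_L(b_i)$,
and put
\[
 T=\{x\in H_1(W_\Gamma)\mid sx=0\text{ for some }s\in S\}.
\]
This is a subspace because $S$ is commutative and closed under products. It is
$\Gamma$-invariant because $S$ is closed under conjugation. Therefore the kernel
$N'$ of
\[
 N=\pi_1(W_\Gamma)\longrightarrow H_1(W_\Gamma)/T
\]
is normal in $\pi$, and $N/N'$ is torsion-free abelian. Thus $\Lambda=\pi/N'$ is
PTFA and $\Lambda^{(3)}=1$. Let $\Phi\colon\pi\to\Lambda$ be the projection. We
prove the following in Section~\ref{sec:restrictions}.

\medskip
\noindent\textbf{Lemma~\ref{lem:beta}.} \emph{$\Phi(\beta)\neq1$.}

\smallskip
\noindent\textbf{Lemma~\ref{lem:L}.} \emph{$\Phi$ has abelian image on
$\pi_1(E_L)$.}
\medskip

By \eqref{eq:depth}, $\Phi$ also has abelian image on $\pi_1(E_{J_0})$. So it kills
the longitudes of $J_0$ and $L$. It kills the longitude of $J$ too, since that curve
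lies in $\pi_1(E_J)^{(2)}$, which maps into $\pi^{(3)}$. Apply
Proposition~\ref{prop:rho}(4) to the three infections, and then
Proposition~\ref{prop:rho}(3) to $J_0$ and $L$. This gives
\begin{align*}
 \rho(M_{K_1},\Phi)&=\rho(M_\rib,\phi_1)+\rho(M_R,\phi_2)+\rho_0(J_0),\\
 \rho(M_{K_2},\Phi)&=\rho(M_\rib,\phi_3)+\epsilon\,\rho_0(L)
\end{align*}
for some homomorphisms $\phi_j$ and some $\epsilon\in\{0,1\}$. The left sides are
equal by \eqref{eq:invariance}. Hence
$|\rho_0(J_0)|\le C_R+2C_\rib+|\rho_0(L)|$, contrary to (c).
\end{proof}

\section{Blanchfield Form Restrictions}\label{sec:restrictions}

We keep the notation of the proof above. The first lemma will be applied twice: to
$W_\infty$ with its whole deck group, and to $W_\Gamma$ with the subgroup $A$.

\begin{lemma}\label{lem:iso}
Let $\wt W$ be $W_\infty$ or $W_\Gamma$, acted on by $\langle t\rangle$ or by $A$
respectively. If a torsion class $x\in H_1(\partial\wt W)$ vanishes in $H_1(\wt W)$,
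then $\bl_{\partial\wt W}(x,x)=0$.
\end{lemma}

\begin{proof}
Represent the class by two cycles $x,x'$ whose projections to $\partial W$ are
disjoint. Choose $p\ne0$ and $2$-chains $d,d'$ in $\partial\wt W$ with
$\partial d=px$ and $\partial d'=px'$. Choose $2$-chains $c,c'$ in $\wt W$ with
$\partial c=x$ and $\partial c'=x'$, in general position and products in a collar of
the boundary. Then $z=pc-d$ and $z'=pc'-d'$ are $2$-cycles.

Push $z$ off the boundary along the collar. It then misses all translates of $d'$.
It meets a translate $gc'$ at the points of $pc\cap gc'$, and once more for each
point of $d\cap gx'$. By Lemma~\ref{lem:null},
\[
 0=\langle z,z'\rangle=\bar p\,\bigl(p\langle c,c'\rangle\pm\langle d,x'\rangle\bigr).
\]
So $\langle d,x'\rangle/p=\mp\langle c,c'\rangle$ lies in the group ring.
\end{proof}

\begin{lemma}\label{lem:first}
If $na=mb_i$ in $H_1(W_\infty)$ for integers $m,n,i$, then $n^2B_1=m^2B_2$. In
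particular, $a\neq0$.
\end{lemma}

\begin{proof}
We have $H_1(\partial W_\infty)=\A(K_1)\oplus\A(K_2)$, with the form
$\bl_{K_1}\oplus-\bl_{K_2}$. By (B2), $a$ and $b_i$ are the images of classes
$x_1=\pm t^j\eta_1\in\A(K_1)$ and $x_2=\pm t^k\eta_2\in\A(K_2)$, whose self-linkings
are $B_1$ and $B_2$. Apply Lemma~\ref{lem:iso} to $nx_1-mx_2$. For the last
assertion, take $(n,m)=(1,0)$ and recall that $B_1\neq0$.
\end{proof}

\begin{lemma}\label{lem:substitution}
Let $\zeta\in\C^*$ be a root of $\Delta_R$. There is a ring homomorphism $\theta$
from $\Q A$ to an integral domain containing $\C$ such that $\theta(a)=\zeta$ and
$0\notin\theta(S)$.
\end{lemma}

\begin{proof}
Write $\zeta=e^\lambda$. Since $a\ne0$, we can split the $\Q$-vector space
$H_1(W_\infty)$ as $\Q a\oplus U$. The group ring $\C[U]$ is an integral domain;
denote its basis elements by $[u]$. Define $\theta$ on group elements by
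\[
 \theta(ra+u)=e^{r\lambda}[u]\qquad(r\in\Q,\ u\in U).
\]
It suffices to show that $\theta(\Delta_L(b_i))\neq0$ for each $i$. Write
$b_i=ra+u$, so that $\theta(\Delta_L(b_i))=\Delta_L(e^{r\lambda}[u])$.

If $u\neq0$, this is nonzero because the powers of $[u]$ are linearly independent.
If $u=0$ and $r=0$, it equals $\Delta_L(1)=1$. In the remaining case $na=mb_i$ with
$r=n/m$ and $m,n\ne0$, so $n^2B_1=m^2B_2$ by Lemma~\ref{lem:first}. The number
$e^{\lambda/m}$ is a root of $\Delta_R(t^m)$. By (b) it is not a root of
$\Delta_L(t^n)$. That is, $\Delta_L(e^{r\lambda})\neq0$.
\end{proof}

\begin{lemma}\label{lem:beta}
$\Phi(\beta)\neq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:depth}, $\beta$ lifts to a loop in $\partial W_\Gamma$. We must show
that its class in $H_1(W_\Gamma)$ is not in $T$.

Write $\bl_R(\beta,\beta)=f(t)/g(t)$ in lowest terms over $\Q[t^{\pm1}]$. Then $g$
divides $\Delta_R$, and $g$ is not a unit by (a). Choose a root $\zeta\in\C^*$ of
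$g$, and note that $f(\zeta)\neq0$.

The map $\pi_1(E_J)\to\Gamma$ lands in the abelian group $A$ and sends the meridian
to $a$, which has infinite order by Lemma~\ref{lem:first}. Hence the lift of $\beta$
lies in a component of the preimage of $E_J$ which is a copy of $\wt E_J$, with
stabilizer $\langle a\rangle$. So $\beta$ is a $\Q A$-torsion class in
$H_1(\partial W_\Gamma)$, and (B1) and (B2) give
\[
 \bl_{\partial W_\Gamma}(\beta,\beta)=\pm f(a)/g(a).
\]
Suppose that $s\beta=0$ in $H_1(W_\Gamma)$ for some $s\in S$. We have $\bar s=s$
because $\Delta_L$ is symmetric. Lemma~\ref{lem:iso}, applied to $s\beta$, therefore
gives
\[
 s^2f(a)=g(a)\,w\qquad\text{for some }w\in\Q A .
\]
Applying the homomorphism $\theta$ of Lemma~\ref{lem:substitution}, we get
$\theta(s)^2f(\zeta)=0$. This is impossible, since $\theta(s)$ and $f(\zeta)$ are
nonzero elements of an integral domain.
\end{proof}

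\begin{lemma}\label{lem:L}
$\Phi$ has abelian image on $\pi_1(E_L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:depth}, $\pi_1(\wt E_L)=\pi_1(E_L)^{(1)}$ maps into $N$. So the
inclusion of $E_L$ lifts to a map $\wt E_L\to W_\Gamma$, under which $t$ corresponds
to $b$. (This holds whether or not $b$ is trivial.) Since $\Delta_L(t)$ annihilates
$H_1(\wt E_L)$, the element $\Delta_L(b)\in S$ annihilates its image in
$H_1(W_\Gamma)$. That image thus lies in $T$, and so $\Phi$ kills
$\pi_1(E_L)^{(1)}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Example: $\rib=9_{46}$}\label{sec:example}

Take $R=\rib=9_{46}$, as in \cite[Section 5]{F}. The meridians $\alpha_1,\alpha_2$
of the two bands of the usual Seifert surface have self-linking zero, and generate
the two summands of
\[
 \A(R)=\Q[t^{\pm1}]/(2t-1)\ \oplus\ \Q[t^{\pm1}]/(t-2).
\]
For $k\geq1$, represent $\alpha_1+k\alpha_2$ by a curve $\gamma_k$, made unknotted
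by changing crossings of the curve with itself. Then
$\bl_R(\gamma_k,\gamma_k)=k\,\bl_R(\gamma_1,\gamma_1)$, and this is nonzero because
$\gamma_1$ generates $\A(R)$. Let $J=R(\gamma_1,J_0)$ with $|\rho_0(J_0)|>3C_R$.
This knot has the Seifert form of $R$, so $\Delta_J=\Delta_R$ and $\rho_0(J)=0$.

The roots of $\Delta_R(t^m)$ have modulus $2^{\pm1/m}$. Theorem~\ref{thm:main} with
$L=J$ therefore recovers Franklin's conclusion that the knots $R(\gamma_k,J)$ are
pairwise nonconcordant. If $jk$ is not a perfect square, condition (b) for the pair
$\gamma_j,\gamma_k$ is vacuous. In that case $R(\gamma_j,J)$ is not concordant to
$R(\gamma_k,L)$ for any $L$ with $\rho_0(L)=0$, whatever its Alexander polynomial.

\section{When the Concordance Is Replaced by a $2.5$-Solution}\label{sec:solvable}

A knot $K$ is \emph{$2.5$-solvable} if $M_K$ bounds a compact spin $4$-manifold $V$
with the following properties. Inclusion induces $H_1(M_K;\Z)\cong H_1(V;\Z)$. The
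group $H_2(V;\Z)$ has a basis of connected embedded surfaces
$L_1,D_1,\dots,L_r,D_r$ with trivial normal bundles, disjoint except that $L_i$
meets $D_i$ transversely once. Finally, $\pi_1(L_i)$ maps into $\pi_1(V)^{(3)}$ and
$\pi_1(D_i)$ maps into $\pi_1(V)^{(2)}$.

\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:main}, $K=K_1\#-K_2$ is not $2.5$-solvable.
\end{theorem}

\begin{proof}
Suppose $V$ is as above. Glue $M_{K_1}\times[0,1]$ to $-M_{K_2}\times[0,1]$ along
tubular neighborhoods of meridians in one end of each. The result is the standard
cobordism $E$ between $M_K$ and $M_{K_1}\sqcup-M_{K_2}$. Put $W=V\cup E$. Then
$H_1(M_{K_j};\Z)\cong H_1(W;\Z)$ for $j=1,2$, and $\chi(W)=\chi(V)=2r$. Apart from
the condition on $H_1$, the proof of Theorem~\ref{thm:main} used the homology
cobordism only through \eqref{eq:invariance} for $\Lambda$ and through
Lemma~\ref{lem:iso}. We check both for the new $W$.

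Since $\Lambda$ is PTFA, $\Lambda^{(3)}=1$ and $\Phi$ is defined on $\pi_1(V)$, we
have $\rho(M_K,\Phi)=0$ by \cite[Theorem 4.2]{COT}. The ordinary and
$L^2$-signatures of $E$ vanish \cite[Lemma 2.4]{CHL1}. So \eqref{eq:invariance}
follows from Proposition~\ref{prop:rho}(1).

For Lemma~\ref{lem:iso}, let $G$ be the deck group $\Z$ or $\Gamma$ of $\wt W$. By
Proposition~\ref{prop:strebel}, $H_i(W,M_{K_j};\K)=0$ for $i\le1$ and $j=1,2$. By
duality these groups also vanish for $i\ge3$. Hence $H_2(W,M_{K_1};\K)$ has
dimension $\chi(W)=2r$. Since $G^{(2)}=1$, the surfaces $L_i,D_i$ lift to $\wt W$,
and suitable lifts have a hyperbolic intersection matrix over $\Q G$. These $2r$
lifts are thus independent in $H_2(W;\K)$ modulo the image of $H_2(M_{K_1};\K)$, and
by the dimension count they span that quotient. Consequently, two $2$-cycles that
are orthogonal to all lifts of the surfaces are orthogonal to each other.

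The lifts come in dual pairs. So in the proof of Lemma~\ref{lem:iso} we may add
finitely many of them to $c$ and $c'$ to make both chains orthogonal to all lifts.
The same is then true of $z$ and $z'$. Hence $\langle z,z'\rangle=0$, and the rest
of that proof is unchanged.
\end{proof}

\end{document}
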